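# Sharp energy bound and nonlinear stability of solitary waves in arrays of coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit lower bound on the Gross-Pitaevskii energy at fixed momentum is derived for any connected array of $M$ linearly coupled one-dimensional condensates. The array enters only through the gap $\lambda$ of its coupling matrix. Overlapping dark solitons are the lowest-energy states at every momentum if and only if $\lambda\ge gn/2$. They are then nonlinearly stable at all velocities, including at the threshold. Below the threshold, the Josephson vortex of two condensates and the vortex dipole of the four-condensate ring saturate the bound, which proves their nonlinear stability wherever they exist. Stable stationary vortex states are also obtained for all planar arrays and even rings near the threshold, and for every array at weak coupling. The bound extends to continuous waveguides, where it gives the exact width up to which the black soliton minimizes the energy at fixed momentum.

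## I. Introduction

Tunneling between parallel one-dimensional Bose-Einstein condensates (BECs) changes which solitary waves can survive in them. With two condensates, overlapping dark solitons give way at weak coupling to a Josephson vortex [1,2]. Linear stability analysis and numerical dispersion relations indicate that this vortex is an *yrast* state, that is, a state of least energy at its momentum [3,4].

Baals, Ott, Brand and Muñoz Mateo [5] extended the problem to $M$ condensates. For a ring with coupling $\nu$ and interaction energy $gn$, they found that the stack of black solitons is linearly stable when

$$
\frac{\nu}{gn}>\frac{1}{4[1-\cos(2\pi/M)]}. \tag{1}
$$

For $M=4$, their numerical Bogoliubov spectra show a stable vortex dipole at all smaller couplings. They also anticipated a stable single vortex in planar arrays. These results concern infinitesimal perturbations of particular solutions, and they do not exclude states of lower energy.

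Nonlinear results are available in related settings. Dark solitons of a single condensate are yrast states and are orbitally stable [6]. On a cylinder they remain yrast states below a critical circumference, whose existence was proved in Refs. [7,8]. The transverse instability [9] and the associated bifurcations in a strip [10] occur at explicit widths. Aftalion and Nguyen [11] showed that the black soliton minimizes the energy up to the first such width within a symmetry class that pins a node. They also gave a mountain-pass characterization, and raised orbital stability as an open question. For mixtures without linear coupling, see Ref. [12].

In this paper we bound the energy of *every* state of an arbitrary array, with no symmetry assumed. The bound turns Eq. (1), with equality allowed, into the exact condition for global minimality, and it gives nonlinear stability at all velocities. It also proves the $M=4$ finding of Ref. [5] in nonlinear form. The derivation combines two known ideas. One is to read off a velocity from the minimum of the amplitude, as in the scalar problem [6]. The other is the separation of a two-field kink energy in elliptic coordinates [13].

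Section II introduces the model, and Sec. III derives the bound. Section IV treats the dark soliton stack. Section V treats Josephson vortices, including those of general arrays. Section VI discusses waveguides and the cases that remain open.

## II. System: array of BECs

### A. Gross-Pitaevskii model

We measure density in units of the background $n$, length in units of $\xi=\hbar/\sqrt{mgn}$, and time in units of $\hbar/gn$. Couplings are in units of $gn$. The equations are

$$
i\partial_t\psi_j=-\tfrac12\psi_j''-V_j\psi_j+(L\psi)_j, \tag{2}
$$

where $V_j=1-|\psi_j|^2$ and $(L\psi)_j=\sum_l\nu_{jl}(\psi_j-\psi_l)$. The couplings $\nu_{jl}=\nu_{lj}\ge0$ form a connected graph on $M\ge2$ sites. The smallest nonzero eigenvalue of $L$ is denoted by $\lambda$. The planar and ring configurations of Ref. [5] have

$$
\lambda_{\rm planar}=2\nu[1-\cos(\pi/M)],\qquad \lambda_{\rm ring}=2\nu[1-\cos(2\pi/M)].
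$$

Thus Eq. (1) reads $\lambda>1/2$.

We use the inner product $\langle y,z\rangle=M^{-1}\sum_j y_j^*z_j$, with norm $\|\cdot\|$, and write $\|\cdot\|_2$ for the corresponding $L^2(\mathbb R)$ norm. A state is split into its mean and its transverse part:

$$
\psi_j=u+\chi_j,\qquad \sum_j\chi_j=0,\qquad r=|u|,\qquad s=\|\chi\|.
$$

The energy per condensate is

$$
E=\int\mathcal H\,dx,\qquad \mathcal H=\tfrac12\|\psi'\|^2+\tfrac12\|V\|^2+\langle\chi,L\chi\rangle, \tag{3}
$$

and $N=\int s^2dx$ is the population of the transverse modes per condensate. We consider all states of finite energy. They are bounded and continuous, have $\chi\in H^1$, and satisfy $(r,s)\to(1,0)$ as $|x|\to\infty$.

### B. Momentum and orbital stability

Where $u=re^{i\theta}\ne0$, define $q=(r^2-1)\theta'+\operatorname{Im}\langle\chi,\chi'\rangle$. If $u$ has no zero for $|x|\ge X$, the canonical momentum per condensate [4,6,7] is

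$$
P=\int_{-X}^{X}\operatorname{Im}\langle\psi,\psi'\rangle\,dx-\arg\frac{u(X)}{u(-X)}+\int_{|x|>X}q\,dx \pmod{2\pi}. \tag{4}
$$

It does not depend on $X$. By $|P|\in[0,\pi]$ we mean its distance from $2\pi\mathbb Z$. Since $|1-r^2|\le\|V\|+s^2$,

$$
|q|\le C\mathcal H\quad\text{wherever } r\ge\tfrac12, \tag{5}
$$

with $C$ uniform when $E$ and $1/\lambda$ are bounded.

States are compared with the distance

$$
d(\psi,\phi)=\|\psi(0)-\phi(0)\|+\|\psi'-\phi'\|_2+\|V_\psi-V_\phi\|_2+\|\chi_\psi-\chi_\phi\|_2 .
$$

Both $E$ and, by Eq. (5), $P$ are continuous in $d$. Equation (2) has a global flow that is continuous in $d$ and conserves $E$ and $P$. This is the scalar Cauchy theory for $H^1$ perturbations of a smooth background [6,14]. It applies unchanged because $L$ is a bounded matrix that annihilates a common background.

We call a set of profiles *orbitally stable* if, for every $\epsilon>0$, each solution starting sufficiently close to one of its members stays within distance $\epsilon$ of the set for all times. A time-dependent translation and global phase are allowed.

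Two standard facts will be used.

- **Weak limits.** A sequence of bounded energy has a subsequence that converges locally uniformly, with $\psi'$, $V$ and $\chi$ converging weakly in $L^2$. The energy is a sum of squared $L^2$ norms, so it cannot increase in the limit. If no energy is lost, the convergence holds in $d$.
- **Stability principle** [15]. Suppose that every sequence with $P\to p$ and with $E$ tending to the minimum at momentum $p$ has a subsequence converging in $d$, up to translations and phases. Then the set of minimizers is orbitally stable. Otherwise, solutions evaluated at the times when they escape would give a sequence with no such subsequence.

### C. Dark soliton stacks and Josephson vortex arrays

The stack moving with velocity $|v|<1$ has the profile

$$
\Phi_v=iv+\sqrt{1-v^2}\,\tanh\!\big(\sqrt{1-v^2}\,x\big) \tag{6}
$$

in every condensate. Its energy is $\frac43(1-v^2)^{3/2}$ and its momentum is $2\arccos v-2v\sqrt{1-v^2}$. We abbreviate $T=\tanh x$ and $S=\operatorname{sech}x$.

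Suppose that $\lambda<1/2$ and that $L\sigma=\lambda\sigma$ for a *sign vector*, $\sigma_j=\pm1$. With $a=\sqrt{2\lambda}$,

$$
(J_\sigma)_j=\tanh ax+i\sigma_j\sqrt{1-a^2}\,\operatorname{sech}ax \tag{7}
$$

is a stationary solution with $P=\pi$ and $E=2a-\frac23a^3$. For $M=2$ it is the Kaurov-Kuklov vortex [2]. In the $M=4$ ring, $\sigma=(1,-1,-1,1)$ and its cyclic shifts give the four flipped configurations of Ref. [5].

## III. Lower bound on the energy

For $0<a\le1$ and $0\le v\le a$, let

$$
G_v(t)=(1-t^2)\sqrt{1-v^2/t^2},\qquad A_a(v)=2\int_v^aG_v(t)\,dt,
$$

$$
\mathcal E_a(p)=\min_{0\le v\le a}\,[vp+A_a(v)],\qquad 0\le p\le\pi. \tag{8}
$$

Set $\kappa=\sqrt{a^2-v^2}$. Differentiation gives $-A_a'=2\arccos(v/a)-2v\kappa$ and $A_a''=2(1-a^2+2\kappa^2)/\kappa>0$. The minimizer in Eq. (8) is therefore unique. Integrating $d\mathcal E_a=v\,dp$ yields

$$
p=2\arccos(v/a)-2v\kappa,\qquad \mathcal E_a=2(1-a^2)\kappa+\tfrac43\kappa^3. \tag{9}
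$$

For $a=1$ this is the dark soliton dispersion relation. For $a<1$ it is the dispersion relation of Manakov solitons [4].

We now prove that **every finite-energy state of every connected array satisfies**

$$
\boxed{\,E\ \ge\ \mathcal E_a(|P|)+\Big(\lambda-\frac{a^2}{2}\Big)N\qquad\text{for all }0<a\le1.\,} \tag{10}
$$

### A. Reduction to two amplitudes

The mean of $V_j$ over the array is $\bar V=1-r^2-s^2$. Hence

$$
E=F+(\lambda-a^2/2)N+D, \tag{11}
$$

where

$$
F=\frac12\int\big(\|\psi'\|^2+\bar V^2+a^2s^2\big)dx,\qquad
D=\int\Big(\tfrac12\|V-\bar V\|^2+\langle\chi,(L-\lambda)\chi\rangle\Big)dx\ge0.
$$

It suffices to show that $F\ge\mathcal E_a(|P|)$.

If $u$ has no zero, $P_*=\int q\,dx$ is a real representative of $P$. Completing squares gives $F-vP_*=K_v$, with

$$
K_v=\int\Big[\tfrac12\big|u'+iv(r^{-2}-1)u\big|^2+\tfrac12\|\chi'-iv\chi\|^2+W_v\Big]dx, \tag{12}
$$

$$
2W_v=\bar V^2+a^2s^2-v^2\,(r^2+s^2-2+r^{-2}).
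$$

For $v=0$ the identity $K_0=F$ also holds when $u$ has zeros. The first two terms of the integrand are at least $\frac12r'^2$ and $\frac12s'^2$.

### B. Elliptic coordinates

In the quadrant $r,s\ge0$, let $d_\pm=\sqrt{(r\pm a)^2+s^2}$ and

$$
\zeta=\tfrac12(d_++d_-)\ge a,\qquad \eta=\tfrac12(d_+-d_-)\in[0,a].
$$

Then

$$
r=\frac{\zeta\eta}{a},\qquad s^2=\frac{(\zeta^2-a^2)(a^2-\eta^2)}{a^2},\qquad r^2+s^2=\zeta^2+\eta^2-a^2 .
$$

The background is $(\zeta,\eta)=(1,a)$, and $\eta=0$ exactly when $u=0$. The function $\eta$ is Lipschitz and is smooth away from the focus $(r,s)=(a,0)$. Away from the focus,

$$
|\nabla\eta|^2=\frac{a^2-\eta^2}{\zeta^2-\eta^2},\qquad
2W_v=\frac{(\zeta^2-a^2)G_v(\zeta)^2+(a^2-\eta^2)G_v(\eta)^2}{\zeta^2-\eta^2}. \tag{13}
$$

The first identity is the law of cosines. To check the second, let $\Pi(t)=(t-a^2)(1-t)^2$ and take divided differences between $t=\zeta^2$ and $t=\eta^2$. The divided difference of $\Pi(t)$ is $\bar V^2+a^2s^2$, and that of $\Pi(t)/t$ is $r^2+s^2-2+r^{-2}$.

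We now let the state choose the velocity:

$$
v=\min_x\eta(x).
$$

Then $W_v\ge0$ along the whole state, including at the focus, where $2W_v=G_v(a)^2$. Where $\eta<a$, Eq. (13) gives

$$
\tfrac12(r'^2+s'^2)+W_v\ \ge\ \frac{\eta'^2}{2|\nabla\eta|^2}+\tfrac12|\nabla\eta|^2G_v(\eta)^2\ \ge\ |\eta'|\,G_v(\eta). \tag{14}
$$

Where $\eta=a$ we have $\eta'=0$ almost everywhere, so the outer inequality still holds. As $x$ crosses the line, $\eta$ goes from $a$ down to $v$ and returns. Therefore

$$
K_v\ge A_a(v). \tag{15}
$$

If $v=0$, this says $F\ge A_a(0)$. If $v>0$, then $u$ has no zero, and applying Eq. (15) to both $\psi$ and $\psi^*$ gives

$$
F\ge v|P_*|+A_a(v). \tag{16}
$$

Since $|P_*|\ge|P|$, in either case

$$
F\ge v|P|+A_a(v)\ge\mathcal E_a(|P|). \tag{17}
$$

This proves Eq. (10).

### C. States that saturate the bound

Fix $a=\min(1,\sqrt{2\lambda})$, so that $E\ge F+D$. Consider two cases:

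- (A) $\lambda\ge1/2$ and $0<p\le\pi$.
- (B) $\lambda<1/2$ and $p=\pi$.

Let $v<a$ correspond to $p$ through Eq. (9).

*Compactness statement.* If $P(\psi_k)\to p$ and $E(\psi_k)\to\mathcal E_a(p)$, then a subsequence converges in $d$, up to translations and phases. The limit is $\Phi_v$ in case (A) and one of the $J_\sigma$ in case (B).

*Passing to the limit.* By Eq. (17) and the uniqueness of the minimizer in Eq. (8), the numbers $v_k=\min\eta_k$ tend to $v$. Translate the minima to $x=0$ and take a weak limit $\phi$. It satisfies $\min\eta=\eta(0)=v$ and $E(\phi)\le\mathcal E_a(p)$.

If $v=0$, this already gives $K_0(\phi)\le A_a(0)$. If $v>0$, then $p<\pi$, and Eq. (16) gives $\limsup|P_*(\psi_k)|\le p$. Hence $P_*(\psi_k)\to p$ and $K_{v_k}(\psi_k)\to A_a(v)$. The integrands in Eq. (12) are nonnegative and $r_k\ge v_k$. Lower semicontinuity on bounded intervals then gives $K_v(\phi)\le A_a(v)$. In both cases, every inequality leading to Eq. (15) is an equality for $\phi$.

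*Solving the equalities.* The term $(\zeta^2-a^2)G_v(\zeta)^2$ that was dropped from $W_v$ must vanish, so $\zeta\in\{a,1\}$. Continuity and the boundary condition give $\zeta\equiv1$.

Next, $\eta$ is monotone on each side of the origin. Equality in Eq. (14) shows that $y=\sqrt{\eta^2-v^2}$ obeys $|y'|=\kappa^2-y^2$ wherever $0<y<\kappa$. Thus

$$
y=\kappa\tanh[\kappa\operatorname{dist}(x,I)],
$$

where $I=\{\eta=v\}$ is a compact interval containing $0$. Finally, $\theta'=-v(r^{-2}-1)$ wherever $u\neq0$, and $\|\chi'-iv\chi\|=|s'|$.

In case (A) these relations give $s=0$. The two sides of $I$ carry the two halves of $\Phi_v$, each with a constant phase factor. In case (B), the two sides carry the halves of $u=\tanh ax$, again with constant phase factors, and of $s=\sqrt{1-a^2}\operatorname{sech}ax$. Moreover $\chi=s\,\mathbf c$ with a constant unit vector $\mathbf c$.

*Identifying the limit.* The two halves contribute exactly $\mathcal E_a(p)$ to $F(\phi)$. The interval $I$, on which $\bar V=\kappa^2$, adds at least $\kappa^4|I|/2$. Since $F+D\le E(\phi)\le\mathcal E_a(p)$, we conclude that $I=\{0\}$, that $D=0$, and that no energy is lost. The convergence therefore holds in $d$, and $P(\phi)=p$.

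The phases of the two halves are matched by continuity if $v>0$, and by $P=\pi$ if $v=0$. This settles case (A).

In case (B), rotate the global phase so that $u=\tanh ax$. The condition $D=0$ requires $L\mathbf c=\lambda\mathbf c$ and

$$
2u\operatorname{Re}c_j+s\,(|c_j|^2-1)=0\quad\text{for all }x\text{ and }j.
$$

Setting $x=0$ gives $|c_j|=1$, and then $\operatorname{Re}c_j=0$. Hence $\mathbf c=i\sigma$ and $\phi=J_\sigma$.

## IV. Nonlinear stability of the dark soliton stack

For $\lambda\ge1/2$, Eq. (10) with $a=1$ gives $E\ge\mathcal E_1(|P|)$, and the stacks attain this value. Case (A) gives uniqueness, and the stability principle applies. Negative velocities follow by complex conjugation.

For $\lambda<1/2$, take a real unit vector $\mathbf e$ with $L\mathbf e=\lambda\mathbf e$. The state $T+i\epsilon S\mathbf e$ has $P=\pi$ and

$$
E=\tfrac43-(1-2\lambda)\epsilon^2+\frac{2\epsilon^4}{3M}\sum_j\mathbf e_j^4 . \tag{18}
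$$

For small $\epsilon$ this lies below the energy $4/3$ of the black stack. We have proved the following.

**The dark soliton stacks minimize the energy at every nonzero momentum if and only if $\lambda\ge1/2$. In that range, including $\lambda=1/2$, they are the only minimizers up to translation and phase, and each $\Phi_v$ with $|v|<1$ is orbitally stable.**

The bound also controls perturbations of finite size. Let $\Delta=E-\mathcal E_1(|P|)$, which is conserved. For $v\le a$,

$$
A_1(v)-A_a(v)\le2\int_a^1(1-t^2)\,dt\le2(1-a)^2 .
$$

Equations (8) and (10) then give $(\lambda-a^2/2)N\le\Delta+2(1-a)^2$. Choosing in turn $a=1$, $a=1-\sqrt{\Delta/2}$ and $a^2=1-4\delta$, we find for every solution and all times

$$
N(t)\le
\begin{cases}
\Delta/(\lambda-\frac12), & \lambda>\frac12,\\[2pt]
4\sqrt{2\Delta}, & \lambda=\frac12,\ \ 0<\Delta<2,\\[2pt]
\Delta/\delta+32\delta, & \lambda=\frac12-\delta,\ \ 0<\delta<\frac14 .
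\end{cases} \tag{19}
$$

The constants do not depend on $M$. The last line limits the snaking instability. For an infinitesimally perturbed stack just below threshold, the transverse population never exceeds a quantity of order $\delta$.

## V. Stability of Josephson vortices

### A. Explicit vortex arrays

Let $\lambda<1/2$. Equation (10) with $a=\sqrt{2\lambda}$ shows that every state with $P=\pi$ has $E\ge2a-\frac23a^3$. By case (B), this value is attained exactly when the $\lambda$ eigenspace contains a sign vector. The minimizers are then the $J_\sigma$, and together they form an orbitally stable set.

A solution cannot drift from one $\sigma$ to another. The quantity $\int\operatorname{Im}(u'^*\chi_j)\,dx$ is continuous in $d$ and invariant under translations and phases. On the $J_\sigma$ it takes the separated values $\frac\pi2\sqrt{1-a^2}\,\sigma_j$. Therefore:

**For all $0<\lambda<1/2$, each vortex array (7) is a global energy minimizer at $P=\pi$ and is orbitally stable. When such arrays exist, there are no other minimizers up to translation and phase.**

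For two condensates and for the $M=4$ ring, $\lambda=2\nu$. The yrast state at $P=\pi$ is thus the stack for $\nu\ge1/4$ and the vortex solution for $\nu<1/4$. These systems have a nonlinearly stable stationary solitary wave at every coupling. The same conclusion holds for hypercubic arrays and for uniform all-to-all coupling with even $M$, which also have sign vectors in the $\lambda$ eigenspace.

### B. Bifurcation from the stack in general arrays

Fix any connected array and scale its couplings by a common factor. Call a permutation $R$ of the sites a *mirror* if $R^2=1$, $RL=LR$, and $R=-1$ on the $\lambda$ eigenspace. Planar arrays have the mirror $j\mapsto M+1-j$ for every $M$. Even rings have $j\mapsto j+M/2$.

**For $\lambda<1/2$ sufficiently close to $1/2$, the minimizers at $P=\pi$ form a nonempty orbitally stable set. If the array has a mirror, every minimizer is stationary.** In that case, after a translation and a phase rotation, it satisfies $R\psi=\psi^*$ and

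$$
u=T+o(1)\ \text{ uniformly},\qquad \chi=\epsilon\,[\,iS\mathbf e+o(1)\,]\ \text{ in }H^1. \tag{20}
$$

Here $0<\epsilon=o(1)$, and $\mathbf e$ is a real unit vector in the $\lambda$ eigenspace. Throughout this subsection, $o(1)$ refers to $\lambda\uparrow1/2$ and is uniform over the states considered. The constants $c,C>0$ may depend on the array but not on $\lambda$.

*Closeness to the stack.* Let $E_*$ be the infimum of $E$ at $P=\pi$. By Eq. (18), $E_*<4/3$. Write $\delta P$ for the distance of $P$ from $\pi$ modulo $2\pi$.

A state with $E\le4/3$ and $\delta P\le1-2\lambda$ has energy at most $2/(3\lambda)$ when the coupling is raised to its threshold value. Case (A) at $\lambda=1/2$ then gives $d(\psi,T)=o(1)$ after a translation and a phase rotation. We normalize all such states in this way. Since $r^2-T^2$ is small in $L^2$ and bounded in $H^1$, it is uniformly small. In particular $r\ge1/2$ for $|x|\ge1$.

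*Adjusting the momentum.* Fix a smooth nonzero function $h\ge0$ supported in $(-1,1)$. Consider any state that is $o(1)$-close to $T$ in $H^1(-1,1)$, and add $ith$ to every component. The momentum changes by $-2t\int h\operatorname{Re}u'\,dx$, and this integral is bounded away from zero. The energy changes by $o(1)t+O(t^2)$, because $T$ is stationary. Restoring $P=\pi$ in this way gives

$$
E_*\le E+[o(1)+C\,\delta P]\,\delta P. \tag{21}
$$

*Existence and stability.* Take a normalized sequence with $P\to\pi$ and $E\to E_*$. Let $\phi$ be a weak limit, and let $\Gamma=E_*-E(\phi)\ge0$ be the lost energy. The limit is also $o(1)$-close to $T$, so $\delta P(\phi)=o(1)$.

The first two terms of Eq. (4) converge for each $X\ge1$. Bounding the third by Eq. (5) and letting $X\to\infty$ gives $\delta P(\phi)\le C\Gamma$. Equation (21) now yields $\Gamma\le o(1)\Gamma$, so $\Gamma=0$. The convergence holds in $d$, and the stability principle applies.

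Each minimizer solves

$$
-\tfrac12\psi''+L\psi-V\psi=-iv\psi', \tag{22}
$$

and the variation $ith$ shows that the Lagrange multiplier is $v=o(1)$. It remains to prove that $v=0$ when there is a mirror.

*Uniform decay.* For a minimizer, let $\tau(X)=\int_X^\infty\mathcal H\,dx$. Replace $\psi$ on $x>X$ by

$$
e^{i\theta(X)}+\big[\psi(X)-e^{i\theta(X)}\big]e^{X-x}.
$$

The new tail has energy $\tau_1\le C[(1-r)^2+s^2](X)\le C\mathcal H(X)$. By Eq. (5), the new state has $\delta P\le C(\tau+\tau_1)$.

For $X$ beyond a fixed large value, both $\tau$ and $\tau_1$ are small. Equation (21) then gives $\tau\le\tau_1+\frac12(\tau+\tau_1)$. Thus $\tau\le-C\tau'$, and $\tau\le Ce^{-cX}$. The left tail is treated in the same way. Combining this decay with $d(\psi,T)=o(1)$,

$$
\sup_x\|\psi-T\|+\int(1+|x|)\big(\|\psi'-T'\|+\|V-S^2\|+s^2\big)dx=o(1). \tag{23}
$$

*Mirror symmetry.* Put $b=\operatorname{Im}u$, and rotate the phase by $o(1)$ so that $\int bTS^2dx=0$. Write $\psi=w+z$, where

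$$
w=\tfrac12(\psi+R\psi^*),\qquad z=\tfrac12(\psi-R\psi^*)=f_1+i(b+f_2).
$$

The real vector $f_1$ is odd under $R$, and the real vector $f_2$ is even with zero mean. Define

$$
Z^2=\|z'\|_2^2+\|f_1\|_2^2+\|f_2\|_2^2+\int S^2b^2dx .
$$

Then $Z=o(1)$ and $\|z(x)\|^2\le C(1+|x|)Z^2$. We will show that $Z=0$.

By symmetry, $\langle w,w'\rangle$ and $\langle z,z'\rangle$ are real, while $\langle z',w'\rangle$ and $\langle z,Lw\rangle$ are imaginary. The vector with components $\operatorname{Re}(w_j^*z_j)$ is odd, and the odd part of $V$ is $-2\operatorname{Re}(w^*z)$. Testing Eq. (22) with $z$ and taking real parts therefore gives

$$
\int\Big[\tfrac12\|z'\|^2+\langle z,(L-V)z\rangle+2\|\operatorname{Re}(w^*z)\|^2\Big]dx=vB, \tag{24}
$$

where $B=\int\operatorname{Im}\langle z,w'\rangle dx$.

By Eq. (23), replacing $V$ by $S^2$ and $\operatorname{Re}(w^*z)$ by $Tf_1$ changes the left side by $o(1)Z^2$. The resulting quadratic form splits into three parts.

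- For $f_1$, the operator is $-\frac12\partial_x^2+2-3S^2+L$. It is at least $\lambda$, because $S^2$ is a positive zero mode of $-\frac12\partial_x^2+2-3S^2$.
- For $f_2$, the operator is $-\frac12\partial_x^2-S^2+L$. Being even, $f_2$ is orthogonal to the $\lambda$ eigenspace. The operator is thus at least $\lambda'-\frac12\ge c$, where $\lambda'$ is the next distinct eigenvalue of $L$. If there is no such eigenvalue, $f_2=0$.
- For $b$, the substitution $t=\tanh x$ gives $\int_{-1}^1[\frac12(1-t^2)b_t^2-b^2]\,dt$. Legendre polynomials diagonalize this form, with eigenvalues $\frac12l(l+1)-1$. The $l=1$ coefficient vanishes by the choice of phase. The $l=0$ coefficient is proportional to $\int S^2b\,dx=-B+o(1)Z$.

All potentials are bounded, so these lower bounds also control the derivative terms in $Z^2$. It follows that

$$
Z^2\le C(|B|+B^2). \tag{25}
$$

The momentum constraint makes $B$ much smaller than $Z^2$. Write $\psi(\pm\infty)=\pm e^{i\beta_\pm}$ with $\beta_\pm=o(1)$. Integration by parts in Eq. (4) gives

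$$
P=\pi+2B+\big[\tfrac12\sin2\beta-\beta\big]_{\beta_-}^{\beta_+}.
$$

Since $P=\pi$ and the remaining terms are small, $|B|\le C(|\beta_+|^3+|\beta_-|^3)$.

The decay estimate gives $|\beta_\pm|\le C(\sqrt{1+X}\,Z+e^{-cX})$ for all $X>0$. If $Z>0$, the choice $X=c^{-1}\ln(1/Z)$ yields $|\beta_\pm|\le CZ^{3/4}$. Equation (25) becomes $Z^2\le CZ^{9/4}$, which contradicts $Z=o(1)$. Hence $Z=0$ and $\psi=R\psi^*$. Because $R\psi^*$ solves Eq. (22) with velocity $-v$, we obtain $v=0$.

*Vortex profile.* We have $\chi\not\equiv0$, since otherwise Eq. (10) with $a=1$ would give $E_*\ge4/3$. Subtracting the mean from Eq. (22) and using Eq. (23),

$$
\big\|(-\tfrac12\partial_x^2-S^2+L)\chi+2T^2\operatorname{Re}\chi\big\|_2=o(1)\|\chi\|_2 .
$$

At threshold, this operator on zero-mean functions has an isolated eigenvalue zero, with kernel $\{iS\mathbf e:L\mathbf e=\lambda\mathbf e,\ \mathbf e\text{ real}\}$. This proves Eq. (20).

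To leading order, the current in condensate $j$ is $-\epsilon\,\mathbf e_jS$. In a planar array $\mathbf e_j\propto\cos[\pi(j-\frac12)/M]$, so this current reverses once across the array. This is the single Josephson vortex anticipated in Ref. [5], now obtained for both even and odd $M$. In an even ring the current reverses twice, which describes a vortex dipole.

### C. Weak coupling

At weak coupling, vortices are protected by the winding of the relative phase, a mechanism discussed for two components in Ref. [1]. It leads to a criterion that does not depend on $M$.

**If some condensate $j$ has total coupling $\nu_*=\sum_l\nu_{jl}<1/72$, the array has a nonempty orbitally stable set of stationary states with nonzero relative winding.** This covers all planar arrays with $\nu<1/72$, and all rings, odd or even, with $\nu<1/144$.

A component with a zero contributes at least $2\int_0^1(1-t^2)dt=4/3$ to the total energy $ME$. If $ME\le E_0<4/3$, the same estimate bounds every $|\psi_l|$ away from zero. The ratios $\psi_l/\psi_1$ tend to $1$ at both ends, so they define an integer winding vector. Let $\mathcal W$ be the set of states with $ME<4/3$ and nonzero winding vector. It is open in $d$ and invariant under the flow.

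To see that $\mathcal W$ is nonempty, set $\psi_j=e^{i\vartheta}$ with $\vartheta=4\arctan e^{\sqrt{2\nu_*}\,x}$, and set all other components equal to $1$. Then

$$
ME=\int\big[\tfrac12\vartheta'^2+2\nu_*(1-\cos\vartheta)\big]dx=8\sqrt{2\nu_*}<\tfrac43 .
$$

Now take a minimizing sequence in $\mathcal W$. On the open set where $\max_l|\psi_l/\psi_1-1|>1/2$, the amplitude $s$ is bounded below, so this set has bounded measure. Assign to each of its intervals the change in the continuous arguments of the ratios minus the change in their principal arguments, divided by $2\pi$. These integer vectors add up to the total winding.

An interval with nonzero winding costs a fixed amount of gradient energy, so the number of such intervals is bounded. Along a subsequence they form clusters of bounded diameter whose mutual distances diverge. At least one cluster has nonzero total winding.

Centering on that cluster gives a weak limit with nonzero winding. The limit lies in $\mathcal W$ and is therefore a minimizer. No energy is lost, so the convergence holds in $d$. Minimizers in the open set $\mathcal W$ are critical points of $E$ and hence stationary. Their stability follows from the stability principle, with the invariance of $\mathcal W$ in place of the momentum constraint.

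## VI. Discussion and conclusions

The linear threshold (1) is also the exact threshold for global minimality, in every connected array. When it is met, no state has lower energy than the stack of the same momentum. When the coupling drops below it, the yrast states at $P=\pi$ leave the stack continuously.

Sections III and IV use only the transverse average, the gap inequality $\langle\chi,L\chi\rangle\ge\lambda s^2$, and local compactness. They therefore hold for a waveguide $\mathbb R\times\Omega$, where $\Omega$ is a flat torus or a smooth bounded connected domain with Neumann conditions. Here $L=-\frac12\nabla_\perp^2$, averages are taken over $\Omega$, and compactness comes from Rellich's theorem. The dynamical conclusions apply to all finite-energy solutions that conserve $E$ and $P$.

Planar dark solitons are thus the unique yrast states at all nonzero momenta exactly when a strip has width at most $\pi\xi$, or a cylinder has circumference at most $2\pi\xi$. In the units of Ref. [7], the critical circumference for the black soliton is $2\sqrt2\,\pi$. It is the smallest critical circumference over all momenta, and no two-dimensional minimizer exists at that value. For the strip, the critical width of Ref. [11] holds at fixed momentum without any symmetry restriction, and the soliton is orbitally stable up to and including that width.

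Three questions are not settled here.

- For arrays without a sign vector, stable stationary vortices at couplings between the ranges of Secs. V B and V C remain to be established. The width of the range in Sec. V B is not explicit.
- For odd rings near threshold, the minimizers at $P=\pi$ exist and are stable, but we have not shown that they are at rest.
- For an individual moving stack, $\lambda\ge1/2$ is sufficient for minimality and stability, but it need not be necessary.

## References

[1] D. T. Son and M. A. Stephanov, Phys. Rev. A **65**, 063621 (2002).

[2] V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601(R) (2005).

[3] M. I. Qadir, H. Susanto, and P. C. Matthews, J. Phys. B **45**, 035004 (2012).

[4] S. S. Shamailov and J. Brand, arXiv:1709.00403.

[5] C. Baals, H. Ott, J. Brand, and A. Muñoz Mateo, arXiv:1806.09974.

[6] F. Béthuel, P. Gravejat, and J.-C. Saut, Contemp. Math. **473**, 55 (2008); F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008).

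[7] A. de Laire, P. Gravejat, and D. Smets, arXiv:2202.09411.

[8] M. Mariş and A. Mur, arXiv:2404.11772.

[9] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988); F. Rousset and N. Tzvetkov, Math. Res. Lett. **17**, 157 (2010).

[10] A. Aftalion, P. Gravejat, and E. Sandier, arXiv:2411.16482; P. Gravejat and S. Parmeshwar, arXiv:2612.07776.

[11] A. Aftalion and L. Nguyen, arXiv:2512.01506.

[12] S. López-Martínez, arXiv:2508.19216; M. Kowalczyk, J. Mederski, and I. Miranda, arXiv:2610.24261.

[13] H. Ito, Phys. Lett. A **112**, 119 (1985). For the Bogomolny form of this model, see A. Alonso-Izquierdo, arXiv:1804.05605.

[14] C. Gallo, Commun. Partial Differ. Equ. **33**, 729 (2008).

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
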